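# Green–Kubo relations for electrolyte solutions: Newtonian dynamics with Coulomb and magnetic forces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Green–Kubo relations for the Onsager transport coefficients of a multicomponent electrolyte are proved from Newton's equations. The proof covers point charges with Lennard-Jones-type cores, at any temperature and concentration at which they form a single phase. It assumes neither the regression hypothesis, local electroneutrality, nor a dielectric model of the solvent, and it allows a uniform magnetic field. The flux–flux correlation functions are shown to have a thermodynamic limit at all times. Their long-wavelength limit obeys a closed equation whose only input is the correlation function of the total fluxes in a periodic cell. This gives the linear laws and a single formula for the transport matrix at every Laplace frequency with positive real part. For total fluxes in zero magnetic field, the formula is that of Fong, Bergstrom, McCloskey, and Mandadapu. For longitudinal fluxes, and in any nonzero magnetic field, it contains an additional term. Existence of the zero-frequency limit is not proved.

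## List of Important Symbols

| Symbol | Meaning |
|---|---|
| $\mathbf B$, $\mathsf B$ | magnetic field, and the matrix defined by $\mathsf B\mathbf u=\mathbf u\times\mathbf B$ |
| $c_i$, $m_i$, $q_i$ | number concentration, mass, and charge of species $i$ |
| $\mathbf c$, $\mathbf M$, $\mathbf Q$ | block columns with entries $c_i\mathbf I$, $m_i\mathbf I$, $q_i\mathbf I$ |
| $\mathbf C(\mathbf k,t)$ | matrix of flux–flux correlation functions |
| $\mathbf E$, $\bar{\mathbf E}$ | smoothed microscopic field, macroscopic field |
| $\mathcal H$ | Hessian of the potential energy |
| $\mathbf J_i$, $\mathbf N_i$ | barycentric and laboratory fluxes |
| $\mathbf K(t)$ | thermodynamic limit of $\mathbf C(\mathbf 0,t)$ |
| $\mathbf L(s)$ | Onsager matrix at Laplace frequency $s$ |
| $\boldsymbol\Lambda(s)$ | Green–Kubo integral of the barycentric fluxes |
| $\mathbf n$ | limiting direction of $\mathbf k$, or $\mathbf 0$ if $\mathbf k=\mathbf 0$ |
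| $\Pi$ | projection onto longitudinal fields |
| $\rho$ | mass density |
| $\widetilde{(\ )}$ | Laplace transform |

## 1. Introduction

This work derives the linear transport laws of an electrolyte, and the Green–Kubo relations for their coefficients, from the equations of motion of its particles. The Coulomb interaction is retained in full, and no expansion in concentration or coupling strength is made.

Transport in concentrated electrolytes is commonly described by linear laws connecting diffusive fluxes to electrochemical potential gradients,
$$\mathbf J_i=-\sum_jL^{ij}\nabla\bar\mu_j .\tag{1}$$
Fong, Bergstrom, McCloskey, and Mandadapu [1] placed these laws within a continuum theory of electromagnetic mixtures and obtained
$$L^{ij}=\frac{V}{3k_BT}\int_0^\infty dt\,\langle\mathbf J_i(t)\cdot\mathbf J_j(0)\rangle .\tag{2}$$
Their principal derivation applies Onsager's regression hypothesis to concentration fluctuations. It treats the electrolyte as an isotropic linear dielectric of fixed permittivity, excludes magnetic fields, and discards $\nabla\cdot\mathbf E$ on the grounds of electroneutrality. Their second derivation uses a perturbed Hamiltonian which, as they point out, is chosen to reproduce the first.

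A simulation evaluates Eq. (2) at wavevector $\mathbf k=\mathbf 0$ in a periodic cell, whereas Eq. (1) concerns small nonzero $\mathbf k$. With Coulomb forces the two correlation functions differ, and a Green–Kubo relation must connect them.

For the electric current, the expected connection is classical. Izuyama [2], Martin [3], and Giaquinta, Parrinello, and Tosi [4] distinguished the responses to external and total fields. Caillol, Levesque, and Weis [5] and Cox and Sprik [6] treated periodic boundaries; Ref. [7] gives a review. These arguments use macroscopic electrostatics or formal expansions, and they take the response to the total field to be regular at $\mathbf k=\mathbf 0$. Exact dynamical sum rules are known mainly for the one-component plasma, under assumptions on the decay of correlations [8].

Recent theories treat polar solvents [9], unequal diffusivities [10], and the Hall effect [11] by expanding stochastic density functional theory about a uniform state. Hoang Ngoc Minh and Bourg [12] compute space- and time-resolved Onsager kernels in a finite simulated pore. Hernandez and Kovtun [13] find, from postulated hydrodynamic equations with one conserved charge, that a magnetic field modifies the Kubo formula for the conductivity. On the mathematical side, the classical construction of infinite-particle dynamics [14] relies on Ruelle's bounds [15], which require integrable interactions. We know of no proof that the integrand of Eq. (2) has a thermodynamic limit for an electrolyte at fixed concentration, or that it governs the response at small nonzero $\mathbf k$.

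Our aims are the following:

1. Bound the linearized dynamics uniformly in the volume, at every temperature and concentration.
2. Prove that the flux correlations converge, and find the exact relation between $\mathbf k=\mathbf 0$ and $\mathbf k\to\mathbf 0$ for all species (Theorem 1).
3. Deduce the barycentric linear laws and their Green–Kubo relation in an arbitrary uniform magnetic field (Theorem 2).
4. Determine when Eq. (2) gives the Onsager matrix, and what it gives otherwise.

Section 2 defines the model. Section 3 treats the long-wavelength limit, and Sec. 4 derives the Green–Kubo relations. Section 5 gives their consequences for measurable quantities. The supporting estimates are proved in Appendices A–D.

## 2. Microscopic description

### 2.1 Particles and forces

Consider $N$ particles of finitely many species in a periodic cube of side $\ell$ and volume $V$. Greek indices label particles and Latin indices label species. The cell is neutral as a whole, some $q_i$ may vanish, and the $c_i$ tend to positive limits as $\ell\to\infty$. With $\mathbf r_{\alpha\beta}=\mathbf r_\alpha-\mathbf r_\beta$ taken at the nearest image, the potential energy is
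$$U=\sum_{\alpha<\beta}\big[q_\alpha q_\beta G(\mathbf r_{\alpha\beta})+u_{\alpha\beta}(\mathbf r_{\alpha\beta})\big],\qquad-\epsilon_0\nabla^2G=\delta-\frac1V .\tag{3}$$
Here $G$, normalized to zero mean, is the Ewald potential with conducting boundary conditions.

The potentials $u_{ij}=u_{ji}$ are radial and twice continuously differentiable away from the origin. They vanish beyond a finite range, which we take as the unit of length. For some $\nu>3$ and $a_0,b_0>0$ they satisfy
$$u_{ij}(\mathbf x)\ge a_0|\mathbf x|^{-\nu}-b_0,\qquad|\nabla^nu_{ij}(\mathbf x)|\le b_0|\mathbf x|^{-\nu-n}\quad(n=0,1,2).\tag{4}$$
Smoothly truncated Lennard-Jones potentials have $\nu=12$. Wells of any finite depth are allowed, so a polar solvent can be assembled from charged atoms in the manner of central-force models [16].

The equations of motion are
$$m_\alpha\dot{\mathbf v}_\alpha=\mathbf F_\alpha+q_\alpha\mathbf v_\alpha\times\mathbf B,\qquad\mathbf F_\alpha=-\nabla_\alpha U .\tag{5}$$
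Energy conservation excludes collisions. The flow preserves the canonical ensemble, whose average we write as $\langle\cdot\rangle$.

### 2.2 Fluxes and the thermodynamic limit

For $\mathbf k\in(2\pi/\ell)\mathbb Z^3$, define
$$\mathbf N_i(\mathbf k,t)=\frac1V\sum_{\alpha\in i}\mathbf v_\alpha(t)e^{-\mathrm i\mathbf k\cdot\mathbf r_\alpha(t)},\qquad\mathbf C^{ij}(\mathbf k,t)=\frac V{k_BT}\langle\mathbf N_i(\mathbf k,t)\otimes\mathbf N_j(-\mathbf k,0)\rangle .\tag{6}$$
As $\ell\to\infty$ we consider two cases:

- $\mathbf k=\mathbf 0$ in every cell. We then set $\mathbf n=\mathbf 0$.
- $\mathbf k\ne\mathbf 0$, with $\mathbf k\to\mathbf 0$ at any rate and $\mathbf k/|\mathbf k|\to\mathbf n$. This includes the lowest mode of the cell.

We say that the system is in a **single phase** if the distribution of the species-labelled positions converges in every bounded region, and the limit is ergodic under translations. Ergodicity means that spatial averages of local observables are not random. This condition is static and involves no rate of decay of correlations. Section 3.5 gives the result that holds without it.

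### 2.3 Equilibrium estimates

Fix a smooth radial function $\chi\ge0$ with unit integral, supported in $|\mathbf x|\le1/2$. By Newton's theorem, $G-\chi*\chi*G$ is constant for $|\mathbf x|\ge1$. Absorbing its variable part into a short-range potential $\hat u$ gives
$$\mathbf F_\alpha=-\sum_{\beta\ne\alpha}\nabla\hat u_{\alpha\beta}(\mathbf r_{\alpha\beta})+q_\alpha(\chi*\mathbf E)(\mathbf r_\alpha),\qquad\mathbf E=-\nabla G*\sum_\beta q_\beta\chi(\cdot-\mathbf r_\beta).\tag{7}$$
The potential $\hat u$ has unit range and obeys upper bounds of the form (4).

For a quantity $f_\alpha$ attached to the particles, and for a field $g$, we use the norms
$$\|f\|_p^p=\Big\langle\frac1N\sum_\alpha|f_\alpha|^p\Big\rangle,\qquad\|g\|_p^p=\Big\langle\frac1V\int|g|^p\Big\rangle .\tag{8}$$
We also write $[f]_i=\langle V^{-1}\sum_{\alpha\in i}f_\alpha\rangle$. Close contacts and crowding are measured by
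$$w_\alpha=1+\sum_{\beta\ne\alpha}|\mathbf r_{\alpha\beta}|^{-\nu},\qquad\eta_\alpha=\sum_\beta(1+|\mathbf r_{\alpha\beta}|)^{-\nu}.\tag{9}$$
Appendix A proves that, at every temperature and composition,
$$\|w\|_\lambda\le C\lambda,\qquad\|\eta\|_\lambda\le C\lambda^{3/\nu}\quad(\lambda\ge1),\qquad\|\mathbf F\|_4+\|\mathbf E\|_2\le C .\tag{10}$$
Throughout, $C$ denotes constants independent of $\ell$, $\mathbf k$, and the exponents of the norms.

## 3. Statistical mechanics of the long-wavelength limit

### 3.1 Correlations as responses to an impulse

We first write the correlation function as a derivative of the trajectories, following Kubo [17] and Ciccotti and Jacucci [18]. Choose a vector $\mathbf X_j$ for each species. At $t=0$, give particle $\alpha$ the impulse $\mathbf X_\alpha e^{\mathrm i\mathbf k\cdot\mathbf r_\alpha}$, and let $\boldsymbol\xi_\alpha(t)$ be its displacement to first order. Linearizing Eq. (5) gives
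$$\boldsymbol\xi_\alpha(t)=\mathbf R_\alpha(t)\mathbf X_\alpha e^{\mathrm i\mathbf k\cdot\mathbf r_\alpha(0)}-\int_0^td\tau\,\mathbf R_\alpha(t-\tau)(\mathcal H\boldsymbol\xi)_\alpha(\tau).\tag{11}$$
Here $\mathbf R_\alpha(t)=m_\alpha^{-1}\int_0^t\exp(\tau q_\alpha\mathsf B/m_\alpha)\,d\tau$. Since $\mathsf B$ is antisymmetric, $|\mathbf R_\alpha|\le Ct$ and $|\dot{\mathbf R}_\alpha|\le C$.

The displacements create the polarization $\mathbf P[\boldsymbol\xi]=\sum_\beta q_\beta\boldsymbol\xi_\beta\chi(\cdot-\mathbf r_\beta)$, which changes $\mathbf E$ by $-\Pi\mathbf P/\epsilon_0$. The operator $\Pi$ multiplies the Fourier mode $\mathbf k'\ne\mathbf 0$ by $\mathbf k'\otimes\mathbf k'/|\mathbf k'|^2$ and removes the constant mode. Differentiating Eq. (7) therefore yields
$$(\mathcal H\boldsymbol\xi)_\alpha=\sum_{\beta\ne\alpha}\nabla\nabla\hat u_{\alpha\beta}\,(\boldsymbol\xi_\alpha-\boldsymbol\xi_\beta)-q_\alpha(\chi*\nabla\mathbf E)(\mathbf r_\alpha)\,\boldsymbol\xi_\alpha+\frac{q_\alpha}{\epsilon_0}(\chi*\Pi\mathbf P[\boldsymbol\xi])(\mathbf r_\alpha).\tag{12}$$
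In the middle term, $(\nabla\mathbf E)\mathbf e=\Pi\mathbf P[\mathbf e]/\epsilon_0$ for any constant vector $\mathbf e$.

The initial velocities are Gaussian, so $\langle A\mathbf v_\beta\rangle=(k_BT/m_\beta)\langle\partial A/\partial\mathbf v_\beta\rangle$. Applying this to Eq. (6) gives
$$\sum_j\mathbf C^{ij}(\mathbf k,t)\mathbf X_j=\Big[\big(\dot{\boldsymbol\xi}-\mathrm i(\mathbf k\cdot\boldsymbol\xi)\mathbf v\big)e^{-\mathrm i\mathbf k\cdot\mathbf r}\Big]_i(t).\tag{13}$$
The integrability needed for this step is established next.

### 3.2 Bounds independent of the volume

The Hessian is unbounded, but its action can be controlled at the cost of a small loss of integrability. Appendix B shows that
$$\|\mathcal H\boldsymbol\xi\|_{p'}\le C\Big(\frac1{p'}-\frac1p\Big)^{-\gamma}\|\boldsymbol\xi\|_p,\qquad2\le p'<p\le8,\qquad\gamma=1+\frac3\nu<2 .\tag{14}$$
This holds however $\boldsymbol\xi$ is correlated with the positions. It holds at every time, because the ensemble is stationary.

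We now use Ovsyannikov's method of iteration in a scale of spaces [19]. Let $\boldsymbol\xi^{(n)}$ be the term with $n$ factors of $\mathcal H$ in the iteration of Eq. (11). Increase $1/p$ from $1/8$ to $1/4$ in $n$ equal steps, applying Eq. (14) at each step. The time integrals then give
$$\|\boldsymbol\xi^{(n)}(t)\|_4+t\|\dot{\boldsymbol\xi}^{(n)}(t)\|_4\le\frac{C^{n+1}n^{\gamma n}\,t^{2n+1}}{(2n)!}\max_j|\mathbf X_j| .\tag{15}$$
Because $\gamma<2$, the series converges for every $t$, uniformly in $\ell$ and $\mathbf k$. Limits may therefore be taken term by term.

Three further facts follow.

- The term containing $\mathbf k\cdot\boldsymbol\xi$ in Eq. (13) is $O(|\mathbf k|)$.
- The norm $\|\ddot{\boldsymbol\xi}\|_2$ is bounded, so the other term is equicontinuous in $t$.
- The same iteration from $1/4$ to $1/2$ shows that solutions bounded in $\|\cdot\|_4$ are unique.

### 3.3 Emergence of the macroscopic field

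Set $\boldsymbol\zeta_\alpha(t)=\boldsymbol\xi_\alpha(t)e^{-\mathrm i\mathbf k\cdot\mathbf r_\alpha(t)}$. Equation (11) becomes
$$\boldsymbol\zeta_\alpha(t)=e^{\mathrm i\mathbf k\cdot(\mathbf r_\alpha(0)-\mathbf r_\alpha(t))}\mathbf R_\alpha(t)\mathbf X_\alpha-\int_0^td\tau\,e^{\mathrm i\mathbf k\cdot(\mathbf r_\alpha(\tau)-\mathbf r_\alpha(t))}\mathbf R_\alpha(t-\tau)(\mathcal H_{\mathbf k}\boldsymbol\zeta)_\alpha(\tau).\tag{16}$$
The operator $\mathcal H_{\mathbf k}$ differs from Eq. (12) in two ways. Its finite-range kernels acquire phases $1+O(|\mathbf k|)$. In its last term, $\Pi$ is replaced by $\Pi_{\mathbf k}$, whose multiplier is evaluated at $\mathbf k'+\mathbf k$.

Appendix C shows that, in a single phase, the equilibrium trajectories converge to an infinite system that is stationary in time and ergodic in space. Call $\Phi$ a *local function* if it is a bounded continuous function of the trajectories starting within a fixed distance of a given particle or point, with positions measured from there. We write $f^\ell\Rightarrow f$ if, for every $\varepsilon>0$, some local function satisfies
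$$\|f-\Phi\|_2<\varepsilon\qquad\text{and}\qquad\limsup_{\ell\to\infty}\|f^\ell-\Phi\|_2<\varepsilon .$$
By Appendix D, every operation in Eq. (16) other than the projections preserves this convergence, as does convolution with an integrable kernel.

It remains to treat $\Pi_{\mathbf k}$. Suppose $\mathbf g^\ell\Rightarrow\mathbf g$. Let $\mathcal S_\delta$ be a smooth filter whose multiplier decreases from one for $|\mathbf k'|\le\delta$ to zero for $|\mathbf k'|\ge2\delta$. Write
$$\mathbf g^\ell=(1-\mathcal S_{1/\delta})\mathbf g^\ell+(\mathcal S_{1/\delta}-\mathcal S_\delta)\mathbf g^\ell+\mathcal S_\delta\mathbf g^\ell .$$
We take $\ell\to\infty$ and then $\delta\to0$, using $\|\Pi_{\mathbf k}\|\le1$ in the quadratic norm.

- The first part converges to $(1-\mathcal S_{1/\delta})\mathbf g$, which vanishes as $\delta\to0$.
- On the second part, $\Pi_{\mathbf k}-\Pi$ has norm $O(|\mathbf k|/\delta)$. Moreover, $\Pi(\mathcal S_{1/\delta}-\mathcal S_\delta)$ has an integrable kernel. This part contributes $\Pi\mathbf g$.
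- The third part converges to $\mathcal S_\delta\mathbf g$, which tends to the constant $\langle\mathbf g\rangle$ by the mean ergodic theorem. On constants, $\Pi_{\mathbf k}$ acts as $\mathbf k\otimes\mathbf k/|\mathbf k|^2$, or as zero if $\mathbf k=\mathbf 0$.

In both cases of Sec. 2.2, therefore,
$$\Pi_{\mathbf k}\mathbf g^\ell\Rightarrow\Pi\mathbf g+(\mathbf n\otimes\mathbf n)\langle\mathbf g\rangle .\tag{17}$$
The case $\mathbf k=\mathbf 0$ also gives the convergence of $\nabla\mathbf E$ in Eq. (12).

By induction, each term in the iteration of Eq. (16) converges, as does the corresponding term of $\dot{\boldsymbol\xi}e^{-\mathrm i\mathbf k\cdot\mathbf r}$. Summing with Eq. (15), the right side of Eq. (13) tends to $[\dot{\boldsymbol\zeta}]_i$, where in the infinite system
$$\boldsymbol\zeta_\alpha(t)=\mathbf R_\alpha(t)\mathbf X_\alpha-\int_0^td\tau\,\mathbf R_\alpha(t-\tau)\big[(\mathcal H\boldsymbol\zeta)_\alpha(\tau)-q_\alpha\bar{\mathbf E}(\tau)\big],\tag{18}$$
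$$\bar{\mathbf E}(t)=-\frac{\mathbf n\otimes\mathbf n}{\epsilon_0}\sum_jq_j[\boldsymbol\zeta(t)]_j .\tag{19}$$
The wavevector survives only through the nonrandom field $\bar{\mathbf E}$, which is the Poisson field of the mean displaced charge.

### 3.4 Exact screening relation

For $\mathbf n=\mathbf 0$ the field vanishes, and the response defines a matrix $\mathbf K$ by $[\dot{\boldsymbol\zeta}]_i=\sum_j\mathbf K^{ij}(t)\mathbf X_j$. By stationarity, an impulse at time $\tau$ produces the response $\mathbf K(t-\tau)$.

For general $\mathbf n$, superpose the solutions for the initial impulse and for the impulses $q_j\bar{\mathbf E}(\tau)d\tau$. The result solves Eq. (18). It is the only solution with this field, because Eq. (14) also holds in the infinite system. Thus
$$[\dot{\boldsymbol\zeta}(t)]_i=\sum_j\mathbf K^{ij}(t)\mathbf X_j+\sum_j\int_0^td\tau\,\mathbf K^{ij}(t-\tau)\,q_j\bar{\mathbf E}(\tau).\tag{20}$$
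Substituting Eq. (19) completes the proof of the first main result.

**Theorem 1.** *Suppose Eq. (4) holds and the system is in a single phase. For any $\mathbf B$, the limits $\mathbf K(t)=\lim\mathbf C(\mathbf 0,t)$ and $\mathbf C_{\mathbf n}(t)=\lim\mathbf C(\mathbf k,t)$ exist, uniformly on bounded time intervals, and*
$$\mathbf C_{\mathbf n}(t)=\mathbf K(t)-\frac1{\epsilon_0}\int_0^td\tau\int_0^\tau d\tau'\,\mathbf K(t-\tau)\,\mathbf Q(\mathbf n\otimes\mathbf n)\mathbf Q^T\,\mathbf C_{\mathbf n}(\tau').\tag{21}$$

By the Cauchy–Schwarz inequality, the entries of $\mathbf C^{ij}$ are bounded by $(c_ic_j/m_im_j)^{1/2}$. The Laplace transforms therefore converge for $\operatorname{Re}s>0$, and
$$\widetilde{\mathbf C}_{\mathbf n}=\widetilde{\mathbf K}-\frac1{\epsilon_0s}\widetilde{\mathbf K}\mathbf Q(\mathbf n\otimes\mathbf n)\mathbf Q^T\widetilde{\mathbf C}_{\mathbf n}.\tag{22}$$

### 3.5 States containing several phases

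Since the mean density is bounded, the distribution of positions always converges along a subsequence. The limit is a mixture of ergodic states, which we call phases. Appendix C shows that the trajectories still converge and that each phase is stationary in time.

Ergodicity was used only for the third part of $\mathbf g^\ell$ above. In general, $\mathcal S_\delta\mathbf g$ tends to the spatial average $\bar{\mathbf g}$, which depends on the phase. A diagonal argument over a countable dense set of local functions gives $\delta_\ell\to0$ such that $\mathcal S_{\delta_\ell}\mathbf g^\ell\Rightarrow\bar{\mathbf g}$ whenever $\mathbf g^\ell\Rightarrow\mathbf g$. The remainder $(\mathcal S_\delta-\mathcal S_{\delta_\ell})\mathbf g^\ell$ is then negligible.

If $|\mathbf k|/\delta_\ell\to\infty$, the norm of $(\Pi_{\mathbf k}-\mathbf n\otimes\mathbf n)\mathcal S_{\delta_\ell}$ tends to zero. Equation (17) follows with $\bar{\mathbf g}$ in place of $\langle\mathbf g\rangle$. All operators in Eq. (18) commute with multiplication by functions of the phase, so the superposition argument applies within each phase.

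We thus obtain a statement with no condition on the equilibrium state. Along the subsequence, if $\mathbf k\to\mathbf 0$ with $|\mathbf k|\gg\delta_\ell$, then $\mathbf C(\mathbf k,t)$ tends to the average over phases of the solution of Eq. (21). Each phase enters with its own response $\mathbf K$, which is independent of $\mathbf n$.

## 4. Linear laws and Green–Kubo relations

We return to a single phase.

### 4.1 Applied forces and regression of fluctuations

A weak force $\mathbf X_j(t)e^{\mathrm i\mathbf k\cdot\mathbf x}$ is a succession of impulses. The column of mean fluxes is therefore $\widetilde{\mathbf N}=\widetilde{\mathbf C}_{\mathbf n}\widetilde{\mathbf X}$ in the limit. By Eq. (22),
$$\widetilde{\mathbf N}=\widetilde{\mathbf K}\big(\widetilde{\mathbf X}+\mathbf Q\widetilde{\bar{\mathbf E}}\big),\qquad\epsilon_0s\widetilde{\bar{\mathbf E}}=-(\mathbf n\otimes\mathbf n)\mathbf Q^T\widetilde{\mathbf N}.\tag{23}$$

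The same law governs free relaxation. Prepare a modulation of the electrochemical potentials by weighting the ensemble with $\exp(\sum_\alpha\delta\bar\mu_\alpha e^{\mathrm i\mathbf k\cdot\mathbf r_\alpha}/k_BT)$, and let the system evolve under Eq. (5). To first order, the mean flux is
$$\frac1{k_BT}\Big\langle\mathbf N_i(\mathbf k,t)\sum_\alpha\delta\bar\mu_\alpha e^{\mathrm i\mathbf k\cdot\mathbf r_\alpha(0)}\Big\rangle .$$
This vanishes at $t=0$. By stationarity, its time derivative is $\sum_j\mathbf C^{ij}(\mathbf k,t)(-\mathrm i\mathbf k\,\delta\bar\mu_j)$. Equation (23) therefore holds with $\mathbf X_j$ equal to the initial value of $-\nabla\bar\mu_j$. In this limit, the relaxation of fluctuations and the response to applied forces are given by the same kernel $\mathbf K$.

### 4.2 Barycentric transport coefficients

Let $\mathbf v=\mathbf M^T\mathbf N/\rho$ be the barycentric velocity, and let $\mathbf J=\mathbf N-\mathbf c\mathbf v$. The entropy production of Ref. [1, Sec. 2.6] pairs $\mathbf J_j$ with the force in the moving frame,
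$$\mathbf Y_j=\mathbf X_j+q_j(\bar{\mathbf E}+\mathbf v\times\mathbf B).$$
In the rest of this section, fluxes and forces denote their Laplace transforms.

At $\mathbf k=\mathbf 0$, the rate of change of the total momentum is the total Lorentz force. Apply this to each factor in Eq. (6), using $\mathbf K^{ij}(0)=\delta_{ij}c_i\mathbf I/m_i$. The result is
$$(s\mathbf M^T-\mathsf B\mathbf Q^T)\widetilde{\mathbf K}=\mathbf c^T,\qquad\widetilde{\mathbf K}(s\mathbf M-\mathbf Q\mathsf B)=\mathbf c .\tag{24}$$
The second identity turns Eq. (23) into
$$\mathbf J=\widetilde{\mathbf K}(\mathbf Y-s\mathbf M\mathbf v).\tag{25}$$

The matrix $\mathbf K(t)$ is a continuous limit of stationary correlation functions, and $\mathbf K(0)$ is positive definite. By Bochner's theorem, $\widetilde{\mathbf K}(s)$ has positive definite Hermitian part for $\operatorname{Re}s>0$. Hence $\mathbf M^T\widetilde{\mathbf K}\mathbf M$ is invertible, and the constraint $\mathbf M^T\mathbf J=0$ eliminates $\mathbf v$ from Eq. (25):
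$$\mathbf J=\mathbf L(s)\mathbf Y,\qquad\mathbf L=\widetilde{\mathbf K}-\widetilde{\mathbf K}\mathbf M(\mathbf M^T\widetilde{\mathbf K}\mathbf M)^{-1}\mathbf M^T\widetilde{\mathbf K}.\tag{26}$$

This matrix is independent of $\mathbf n$ and has the properties required by irreversible thermodynamics.

- **Mass constraint.** Equation (26) gives $\mathbf L\mathbf M=0$ and $\mathbf M^T\mathbf L=0$.
- **Positivity.** We have $\mathbf Y^*\mathbf L\mathbf Y=(\mathbf Y-s\mathbf M\mathbf v)^*\widetilde{\mathbf K}(\mathbf Y-s\mathbf M\mathbf v)$, whose real part is nonnegative.
- **Reciprocity.** Time reversal gives $\mathbf K(t;\mathbf B)^T=\mathbf K(t;-\mathbf B)$, and hence $\mathbf L(s;\mathbf B)^T=\mathbf L(s;-\mathbf B)$.

### 4.3 Green–Kubo relations

We now express $\mathbf L$ through the correlations of the microscopic barycentric fluxes,
$$\boldsymbol\Lambda^{ij}(s)=\lim_{\ell\to\infty}\frac V{k_BT}\int_0^\infty dt\,e^{-st}\langle\mathbf J_i(\mathbf k,t)\otimes\mathbf J_j(-\mathbf k,0)\rangle .\tag{27}$$
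With $\boldsymbol\Theta=\mathbf I-\mathbf c\mathbf M^T/\rho$, we have $\boldsymbol\Lambda=\boldsymbol\Theta\widetilde{\mathbf C}_{\mathbf n}\boldsymbol\Theta^T$. Applying the forces $\boldsymbol\Theta^T\mathbf X$ thus produces $\mathbf J=\boldsymbol\Lambda\mathbf X$.

These forces have no resultant, since $\mathbf c^T\boldsymbol\Theta^T=0$. Overall neutrality gives $\mathbf c^T\mathbf Q=0$. The first identity in Eq. (24), applied to Eq. (23), then yields $\rho s\mathbf v=\mathsf B\mathbf Q^T\mathbf J$. Consequently
$$\bar{\mathbf E}+\mathbf v\times\mathbf B=-\frac1s\boldsymbol\Gamma\mathbf Q^T\mathbf J,\qquad\boldsymbol\Gamma=\frac{\mathbf n\otimes\mathbf n}{\epsilon_0}+\frac{B^2\mathbf I-\mathbf B\otimes\mathbf B}{\rho}.\tag{28}$$
Substituting into Eq. (26), and using $\mathbf L\boldsymbol\Theta^T=\mathbf L$, gives
$$\boldsymbol\Lambda=\mathbf L-\frac1s\mathbf L\mathbf Q\boldsymbol\Gamma\mathbf Q^T\boldsymbol\Lambda .\tag{29}$$
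By Eq. (29), the matrices $\mathbf I+\mathbf Q\boldsymbol\Gamma\mathbf Q^T\mathbf L/s$ and $\mathbf I-\mathbf Q\boldsymbol\Gamma\mathbf Q^T\boldsymbol\Lambda/s$ are inverse to each other. We may therefore always solve for $\mathbf L$, which gives the second main result.

**Theorem 2.** *Under the conditions of Theorem 1, and for $\operatorname{Re}s>0$, the long-wavelength fluxes obey $\mathbf J_i=\sum_j\mathbf L^{ij}(s)\mathbf Y_j$. For $\mathbf n=\mathbf 0$ and for every unit vector $\mathbf n$,*
$$\boxed{\;\mathbf L=\boldsymbol\Lambda+\boldsymbol\Lambda\mathbf Q\big(s\mathbf I-\boldsymbol\Gamma\mathbf Q^T\boldsymbol\Lambda\mathbf Q\big)^{-1}\boldsymbol\Gamma\mathbf Q^T\boldsymbol\Lambda\;}\tag{30}$$
*with $\boldsymbol\Lambda$ and $\boldsymbol\Gamma$ given by Eqs. (27) and (28).*

The inverse in Eq. (30) is that of a $3\times3$ matrix, whatever the number of species. The only assumptions are the form of the interactions and the single-phase condition. The response is first linearized in the force, after which $V\to\infty$ and $\mathbf k\to\mathbf 0$ at fixed $s$. As in Ref. [1], any limit $s\to0$ is taken last.

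## 5. Consequences for simulated and measured quantities

### 5.1 Total and transverse fluxes

Let $\mathbf B=\mathbf 0$. The symmetry of the cubic cell gives $\mathbf L^{ij}=L^{ij}\mathbf I$. For $\mathbf k=\mathbf 0$ we have $\boldsymbol\Gamma=0$, so $\mathbf L(s)=\boldsymbol\Lambda(s)$. This proves Eq. (2) for total fluxes under conducting boundary conditions, whenever the integral of the limiting correlation function converges. For $\mathbf k\to\mathbf 0$, the components of $\boldsymbol\Lambda$ perpendicular to $\mathbf k$ also equal $L^{ij}(s)$.

### 5.2 Concentration fluctuations

By the species mass balance, concentration fluctuations involve only the components parallel to $\mathbf k$. For these, still at $\mathbf B=\mathbf 0$, Eq. (29) gives
$$\Lambda_\parallel^{ij}(s)=L^{ij}(s)-\frac{\big(\sum_lL^{il}q_l\big)\big(\sum_lL^{jl}q_l\big)}{\epsilon_0s+\kappa(s)},\qquad\kappa(s)=\sum_{i,j}q_iq_jL^{ij}(s).\tag{31}$$
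The charges of the solvent atoms are included in $\kappa(s)$. The denominator therefore contains the full dielectric response, with its dependence on frequency and composition.

Suppose $\mathbf L(s)$ has a limit as $s\downarrow0$, with $\kappa>0$. For charged species with transference numbers $t_i=q_i\sum_jL^{ij}q_j/\kappa$, we find
$$\Lambda_\parallel^{ij}(0)=L^{ij}-\frac{\kappa\,t_it_j}{q_iq_j}.$$
The term $\nabla\cdot\mathbf E$ discarded in Ref. [1, Sec. 4.1] thus contributes at leading order. The longitudinal limit taken there would give zero conductivity, although the final formula is correct for total fluxes. For a binary salt, $\Lambda_\parallel^{ij}(0)$ is exactly the salt-diffusion term in the decomposition of $L^{ij}$ given in Ref. [1, Sec. 7.5].

The remaining information can be recovered at nonzero $s$. Contracting Eq. (31) with the charges gives
$$t_i(s)=\frac{q_i\sum_j\Lambda_\parallel^{ij}q_j}{\sum_{j,l}q_jq_l\Lambda_\parallel^{jl}},\qquad\frac1{\kappa(s)}=\frac1{\sum_{j,l}q_jq_l\Lambda_\parallel^{jl}}-\frac1{\epsilon_0s}.\tag{32}$$

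### 5.3 Magnetic fields

Let $\boldsymbol\kappa=\mathbf Q^T\mathbf L\mathbf Q$, and let the columns of $\mathbf W$ be an orthonormal basis of the range of $\boldsymbol\Gamma$. Solving Eq. (29) for $\boldsymbol\Lambda$ gives
$$\boldsymbol\Lambda=\mathbf L-\mathbf L\mathbf Q\mathbf W\big[s(\mathbf W^T\boldsymbol\Gamma\mathbf W)^{-1}+\mathbf W^T\boldsymbol\kappa\mathbf W\big]^{-1}\mathbf W^T\mathbf Q^T\mathbf L .\tag{33}$$
Suppose $\mathbf L$ has a limit as $s\downarrow0$ in which $\boldsymbol\kappa$ has positive definite symmetric part. Then $\mathbf W^T\mathbf Q^T\boldsymbol\Lambda(0)=0$.

For total fluxes and any $\mathbf B\ne\mathbf 0$, the columns of $\mathbf W$ span the plane perpendicular to $\mathbf B$. The tensor version of Eq. (2) then returns zero for both the perpendicular and the Hall conductivity, however weak the field. Physically, the current accelerates the fluid until $\mathbf v\times\mathbf B$ cancels the driving force, which occurs at a rate of order $\kappa B^2/\rho$. Equation (30) removes this effect from every entry of the transport matrix.

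## 6. Conclusions

We have derived the linear laws and Green–Kubo relations of an electrolyte from Newtonian dynamics at fixed, arbitrary concentration. The flux correlations have a thermodynamic limit at all times, and a long wavelength affects them only through the macroscopic Poisson field. Equation (30) accounts for this field and for the motional electromotive force. It proves the formula of Ref. [1] for total fluxes in zero magnetic field and supplies the missing term in the other cases.

Several questions remain open. We have not proved that $\mathbf L(s)$ has a finite limit as $s\to0$, nor treated the diffusive regime $s\sim|\mathbf k|^2$. We have not determined where a given force field has a single phase, although Sec. 3.5 applies regardless. Temperature gradients, rigid molecules, and many-body potentials are outside the present analysis.

## Appendix A. Equilibrium estimates

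We prove Eq. (10), in units where $k_BT=1$. The proof uses particle insertion [20], averaging of harmonic functions as in Thoma's work on the one-component gas [21], and Onsager's smearing of charges [22].

Let $\|f\|_*$ be the norm given by the infimum of those $K>0$ for which $\langle N^{-1}\sum_\alpha e^{|f_\alpha|/K}\rangle\le2$. Then $\|f\|_\lambda\le C\lambda\|f\|_*$. By Jensen's inequality, replacing 2 by a larger constant changes the norm by a bounded factor.

For each $N$, the number $A=\|w\|_*$ is finite by Eq. (4). Call $f$ *minor* if, for every $\varepsilon>0$,
$$\|f\|_*\le\varepsilon A+C_\varepsilon$$
with $C_\varepsilon$ independent of $\ell$. Powers $w^\theta$ with $\theta<1$ are minor. We will show that $w$ itself is minor, which bounds $A$.

**Crowding.** Tile the cell with cubes $b$ of side $\delta\le1$ and occupation numbers $n_b$. Let $b(\alpha)$ contain particle $\alpha$. Then
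$$\eta_\alpha\le C\sum_{\mathbf z}(1+\delta|\mathbf z|)^{-\nu}n_{b(\alpha)+\mathbf z},\qquad n_{b(\alpha)}\le1+C\delta^\nu w_\alpha ,$$
where $\mathbf z$ runs over lattice shifts. For increasing $f$, the rearrangement inequality gives $\sum_bn_bf(n_{b+\mathbf z})\le\sum_bn_bf(n_b)$. Hence, in either $\|\cdot\|_*$ or $\|\cdot\|_\lambda$,
$$\|\eta\|\le C\delta^{-3}+C\delta^{\nu-3}\|w\| .\tag{A.1}$$
Thus $\eta$ is minor. By Eq. (4), the short-range energy $u_\alpha=\sum_{\beta\ne\alpha}u_{\alpha\beta}$ satisfies
$$u_\alpha\ge a_0w_\alpha-C\eta_\alpha .\tag{A.2}$$

**Energy of one particle.** Let $\phi_\alpha$ be the Coulomb potential of the particles other than $\alpha$. Given those particles, $\mathbf r_\alpha$ has density
$$p(\mathbf x)=Z_\alpha^{-1}e^{-u_\alpha(\mathbf x)-q_\alpha\phi_\alpha(\mathbf x)} .$$
It follows that $\langle Z_\alpha e^{u_\alpha+q_\alpha\phi_\alpha(\mathbf r_\alpha)}\rangle=V$.

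For a sufficiently large fixed $C_0$, the set $\mathcal G=\{\mathbf x:\sum_\beta|\mathbf x-\mathbf r_\beta|^{-\nu}\le C_0\}$ has volume at least $V/2$ in every configuration. To see this, remove balls of a fixed small radius around the particles, of total volume at most $V/4$. The sum has integral at most $CN$ over the remainder, and Markov's inequality applies.

Let $\phi_0$ be a median of the full Coulomb potential on $\mathcal G$. On this set, $|u_\alpha(\mathbf x)|$ and the potential of particle $\alpha$ are bounded. Whatever the sign of $q_\alpha$, we therefore have $u_\alpha+q_\alpha\phi_\alpha\le q_\alpha\phi_0+C$ on at least half of $\mathcal G$. Hence $Z_\alpha\ge Ve^{-q_\alpha\phi_0-C}$. With $y_\alpha=\operatorname{sgn}(q_\alpha)(\phi_\alpha(\mathbf r_\alpha)-\phi_0)$, this gives
$$\big\|(u+|q|y)_+\big\|_*\le C .\tag{A.3}$$
By Eq. (A.2), the positive part $y_+$ is minor.

**Variation of the potential.** Let $w(\mathbf x)$ be the value of $w_\alpha$ when particle $\alpha$ is placed at $\mathbf x$. Since $|\nabla w|\le\nu w^{1+1/\nu}$, the function $w^{-1/\nu}$ has Lipschitz constant 1. The radius
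$$a(\mathbf x)=\frac{w(\mathbf x)^{-1/2}}{10\nu}$$
has Lipschitz constant at most $1/20$ and satisfies $a\le w^{-1/\nu}/30$. The ball of radius $3a$ about $\mathbf x$ thus contains no other particle. On it, $u_\alpha$ varies by at most $Cw^\theta$, where $\theta=1/2+1/\nu<1$, and $h=-q_\alpha\phi_\alpha$ differs from a harmonic function by $O(1/V)$.

Let $\omega(\mathbf x)$ be the maximum of $|h-h(\mathbf x)|$ within distance $a$. Let $h_{\max}$ be the maximum of $h$ within distance $2a$. Harnack's inequality for $h_{\max}-h$ has constant 6 at half the radius, so
$$\omega\le5\big(h_{\max}-h(\mathbf x)\big)+C .$$
By the mean value property and Jensen's inequality, $e^{h_{\max}}$ is at most $C$ times the average of $e^h$ over the ball of radius $3a$. Therefore
$$p(\mathbf x)\,e^{\omega(\mathbf x)/5-Cw(\mathbf x)^\theta}\le\frac C{a(\mathbf x)^3}\int_{|\mathbf x'-\mathbf x|\le3a(\mathbf x)}p(\mathbf x')\,d\mathbf x' .\tag{A.4}$$
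On the domain of integration, $a(\mathbf x)$ and $a(\mathbf x')$ are comparable. The integral of the right side over $\mathbf x$ is thus bounded. It follows that $\omega_\alpha=\omega(\mathbf r_\alpha)$ is minor.

**Deep potential wells.** Spread each charge uniformly over the sphere of radius $a_\alpha=a(\mathbf r_\alpha)$ about it. These spheres are disjoint. By Newton's theorem, the resulting potential on sphere $\alpha$ is
$$\psi=\phi_\alpha+\frac{q_\alpha}{4\pi\epsilon_0a_\alpha}+O(1),$$
where the error includes a contribution $O(1/V)$ from each particle. For a charged particle, $\operatorname{sgn}(q_\alpha)(\psi-\phi_0)$ therefore differs from $y_\alpha$ on its sphere by at most the minor quantity $e_\alpha=C(\omega_\alpha+w_\alpha^{1/2})$.

Since the cell is neutral, Green's identity gives, for smooth increasing $f$,
$$\sum_\alpha q_\alpha\operatorname{avg}_\alpha f(\psi-\phi_0)=\epsilon_0\int f'(\psi-\phi_0)|\nabla\psi|^2\ge0,\tag{A.5}$$
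where $\operatorname{avg}_\alpha$ is the average over sphere $\alpha$. Put $g_\alpha=y_\alpha+e_\alpha$ for charged particles and $g_\alpha=0$ otherwise. Taking $f(x)=\sinh(x/K)$ yields
$$\sum_\alpha|q_\alpha|e^{-g_\alpha/K}\le\sum_\alpha|q_\alpha|e^{g_\alpha/K}.$$
With $K=1+\|g_+\|_*$, this implies $\|g_-\|_*\le CK$. Since $g_+$ is minor, so are $g_-$ and $y$.

**Closing the estimate.** By Eq. (A.2),
$$a_0w\le(u+|q|y)_++|q||y|+C\eta .$$
Every term on the right is minor. Hence $A\le A/2+C$, which proves the first bound in Eq. (10). Taking $\delta$ comparable to $\lambda^{-1/\nu}$ in Eq. (A.1) proves the second.

The gradient estimate for harmonic functions gives $|\mathbf F_\alpha|\le Cw_\alpha^{1+1/\nu}+C(1+\omega_\alpha)/a_\alpha$, which bounds $\|\mathbf F\|_4$. Equation (A.5) with $f(x)=x$ bounds $\|\nabla\psi\|_2$. Finally, $\mathbf E+\nabla\psi$ is a sum of fields, each supported within distance $1/2$ of one particle, with square integrals at most $C/a_\alpha$. Thus $\int|\mathbf E+\nabla\psi|^2\le C\sum_\alpha\eta_\alpha/a_\alpha$, which bounds $\|\mathbf E\|_2$.

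## Appendix B. Bound on the Hessian

We use the Calderón–Zygmund inequality
$$\|\Pi\mathbf g\|_\sigma\le C\sigma\|\mathbf g\|_\sigma\qquad(\sigma\ge2).\tag{B.1}$$
It holds in $\mathbb R^3$ and on a torus of any size [23]. By transference, it also holds for translation-invariant random fields [24].

Choose exponents $1<p'<\sigma<p\le\infty$ with $1/p'-1/\sigma=1/\sigma-1/p=1/\lambda$. At a point within distance $1/2$ of particle $\beta$, at most $C\eta_\beta$ of the functions $\chi(\cdot-\mathbf r_\alpha)$ are nonzero. Hölder's inequality gives the first of the following bounds, and duality gives the second:
$$\Big\|\sum_\beta f_\beta\chi(\cdot-\mathbf r_\beta)\Big\|_\sigma\le C\|\eta\|_\lambda^{1-1/\sigma}\|f\|_p,\qquad\|(\chi*g)(\mathbf r_\alpha)\|_{p'}\le C\|\eta\|_\lambda^{1/\sigma}\|g\|_\sigma .\tag{B.2}$$

The last term of Eq. (12) is therefore bounded by $C\sigma\lambda^{3/\nu}\|\boldsymbol\xi\|_p$. Applying this estimate to a constant vector, with $p=\infty$ and $\sigma=\lambda$, gives
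$$\|(\chi*\nabla\mathbf E)(\mathbf r_\alpha)\|_{\lambda/2}\le C\lambda^\gamma .$$
By Hölder's inequality, the middle term of Eq. (12) is bounded by $C\lambda^\gamma\|\boldsymbol\xi\|_p$.

For the first term, let $h_{\alpha\beta}=|\mathbf r_{\alpha\beta}|^{-\nu-2}$ for distinct particles within unit distance, and zero otherwise. This matrix is symmetric, with row sums $h_\alpha\le w_\alpha^{1+2/\nu}$. If $\sigma^*$ is conjugate to $\sigma$, then
$$\sum_{\alpha,\beta}h_{\alpha\beta}|f_\alpha||\boldsymbol\xi_\beta|\le\Big(\sum_\alpha h_\alpha|f_\alpha|^{\sigma^*}\Big)^{1/\sigma^*}\Big(\sum_\beta h_\beta|\boldsymbol\xi_\beta|^\sigma\Big)^{1/\sigma}.$$
Averaging, and using Hölder's inequality and duality, gives
$$\Big\|\sum_\beta h_{\alpha\beta}\big(|\boldsymbol\xi_\alpha|+|\boldsymbol\xi_\beta|\big)\Big\|_{p'}\le2\|h\|_\lambda\|\boldsymbol\xi\|_p\le C\lambda^{1+2/\nu}\|\boldsymbol\xi\|_p .\tag{B.3}$$
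For $2\le p'<p\le8$, the three bounds prove Eq. (14).

In the infinite system, particle averages are taken over a unit cube and divided by the mean density. Translation invariance allows a pair to be counted at either member, so the same proof applies.

## Appendix C. Convergence of the equilibrium trajectories

This appendix transfers ergodicity from configurations to trajectories. It adapts Yudovich's uniqueness argument [25] and the use of maximal functions by Crippa and De Lellis [26]. We assume only that the distribution of positions converges.

**Limit points.** Fix a time interval $[0,t_0]$, and mark each initial position with its species and trajectory. By Eq. (10), the particle average of $|\mathbf v(0)|^2+\int|\dot{\mathbf v}|^2dt$ is bounded, and $\mathbf E$ is locally bounded in mean square. The joint laws are therefore tight, with $\mathbf E$ regarded as a distribution. Displacements have bounded moments of all orders, because the velocities are Maxwellian at every time.

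Any limit point is translation invariant. At each time, its velocities are independent Maxwellian variables given the positions. Its field is curl-free and obeys Gauss's law for the smeared charges. The bounds (10), and the bound on $\|\nabla\mathbf E\|_\lambda$ from Eqs. (B.1) and (B.2), persist at almost every time by lower semicontinuity.

Equations (5) and (7) persist in integrated form. The short-range force is uniformly integrable by Eq. (10). The field is tested against $\chi(\mathbf x-\mathbf r_\alpha(t))$, which converges together with its first derivatives.

**Comparison of two limits.** Couple two limit points so that they share their initial positions and velocities and are conditionally independent given these. The coupling is translation invariant. Denote the second copy by primes, and set $\mathbf d_\alpha=\mathbf r_\alpha-\mathbf r'_\alpha$. For $\lambda\ge16$, take $1/p=1/2-1/\lambda$ and $1/p'=1/2+1/\lambda$. We claim that, at almost every time,
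$$\|\mathbf F-\mathbf F'\|_{p'}\le C\lambda^\gamma\|\mathbf d\|_p .\tag{C.1}$$

Let $g^\star$ be the Hardy–Littlewood maximal function of $|g|$. We use the standard inequalities [23, 24, 26]
$$\|g^\star\|_\sigma\le C\|g\|_\sigma\quad(\sigma\ge2),\qquad|f(\mathbf x)-f(\mathbf x')|\le C|\mathbf x-\mathbf x'|\big[(\nabla f)^\star(\mathbf x)+(\nabla f)^\star(\mathbf x')\big].\tag{C.2}$$
Write $\mathbf E-\mathbf E'=\mathbf g+\mathbf e$, where $\mathbf e$ is the spatial average. The force difference has four parts.

1. *Short-range forces.* The separations $\mathbf r_{\alpha\beta}$ and $\mathbf r'_{\alpha\beta}$ can be joined by a path of length at most $C|\mathbf d_\alpha-\mathbf d_\beta|$ that comes no closer to the origin than the nearer endpoint. The pair forces thus differ by at most $C(h_{\alpha\beta}+h'_{\alpha\beta})(|\mathbf d_\alpha|+|\mathbf d_\beta|)$. Equation (B.3) gives the required bound.

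2. *The field $\chi*\mathbf E$ at two positions.* By Eq. (C.2), the difference is at most $C|\mathbf d_\alpha|$ times the sum of $\chi*(\nabla\mathbf E)^\star$ at $\mathbf r_\alpha$ and $\mathbf r'_\alpha$. By Eqs. (B.1), (B.2), and (C.2), this factor has $\|\cdot\|_{\lambda/2}\le C\lambda^\gamma$.

3. *The field $\chi*\mathbf g$ at $\mathbf r'_\alpha$.* Define
$$\mathbf P=\sum_\alpha q_\alpha\mathbf d_\alpha\int_0^1\chi(\cdot-\mathbf r'_\alpha-\theta\mathbf d_\alpha)\,d\theta .$$
This is square integrable, because $\mathbf d$ and $\eta$ have moments of all orders. By Gauss's law, $\epsilon_0\mathbf g+\mathbf P$ is divergence-free. It is therefore orthogonal to $\mathbf g=\nabla f$, which has zero spatial average. Hence
$$\epsilon_0\|\mathbf g\|_2^2=-\sum_iq_i\big[(\chi*f)(\mathbf r)-(\chi*f)(\mathbf r')\big]_i\le C\lambda^{3/(2\nu)}\|\mathbf d\|_p\|\mathbf g\|_2,$$
by Eqs. (C.2) and (B.2). A further use of Eq. (B.2) bounds this part by $C\lambda^{3/\nu}\|\mathbf d\|_p$.

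4. *The uniform force $q_\alpha\mathbf e$.* In both copies, the spatial average of the velocity of each species vanishes at every time. By Eq. (5), so does that of the force. Thus $q_i\mathbf e$ is minus the spatial average over species $i$ of the first three parts. By Jensen's inequality it obeys the same bound.

This proves Eq. (C.1).

**Uniqueness.** Let $D(t)=\|\mathbf d(t)\|_2$. Both $\mathbf d$ and $\mathbf F-\mathbf F'$ are bounded in $\|\cdot\|_4$. Interpolating on both sides of Eq. (C.1) gives $\|\mathbf F-\mathbf F'\|_2\le C\lambda^\gamma D^{1-8/\lambda}$ for $D\le1$. While $D\le e^{-16}$, choose $\lambda=|\ln D|$. For any $\delta>0$, Eq. (5) then implies
$$D(t)\le Z(t):=\delta+C\int_0^t(t-\tau)D|\ln D|^\gamma\,d\tau .$$
While $Z\le e^{-16}$, we have $\ddot Z\le CZ|\ln Z|^\gamma$. Multiplying by $\dot Z\ge0$ and integrating gives $\dot Z\le CZ|\ln Z|^{\gamma/2}$. Hence $|\ln Z|^{1-\gamma/2}$ decreases at a bounded rate. Since $\gamma<2$, letting $\delta\to0$ gives $D=0$ on $[0,t_0]$.

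**Ergodicity.** The limiting trajectories are therefore a translation-covariant function of the initial data, and this function is the same for every limit point. Their law converges and inherits stationarity in time. Attaching independent velocities creates no new translation-invariant events. The trajectories are thus ergodic whenever the positions are.

More generally, the phase is determined by the spatial averages of smooth local functions $\Phi$ of the positions. The time derivative of such an average is the spatial average of $\sum_\alpha\mathbf v_\alpha\cdot\nabla_\alpha\Phi$. This vanishes because the velocities are independent and centered. Each phase is therefore preserved by the dynamics and is stationary in time.

## Appendix D. Operations that preserve local convergence

Local functions are dense in the quadratic norm of the infinite system, and averages of their products converge by Appendix C. Thus $f^\ell\Rightarrow f$ is equivalent to $\|f^\ell\|_2\to\|f\|_2$ together with convergence of the inner product with every local function. Means converge, as do inner products of two convergent sequences. By dominated convergence, integration over time preserves $\Rightarrow$ when the norms are bounded. Convolution with an integrable kernel preserves it too, as one sees by truncating the kernel.

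The sequences used in Sec. 3.3 are bounded in $\|\cdot\|_p$ for some $p>2$. By truncation and Hölder's inequality, their local approximants can be chosen close in $\|\cdot\|_{p'}$ for any $p'<p$. The operations in Eqs. (B.2) and (B.3) lose an arbitrarily small amount of integrability. It therefore suffices to apply them to a local function.

The result then involves only particles within a fixed distance at the time in question. Cut off, continuously, pairs closer than $1/H$, neighborhoods with more than $H$ particles, and displacements larger than $H$. This produces a local function. The error vanishes as $H\to\infty$, uniformly in $\ell$, by Eq. (10) and the moment bounds on displacements.

The same truncation handles the product in the middle term of Eq. (12), whose coefficient has bounded moments of all orders. Finally, each phase factor in Eq. (16) differs from one by at most $|\mathbf k|$ times a bounded distance or a displacement. These factors therefore do not affect the limit.
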